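\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}

\theoremstyle{remark}
\newtheorem{quest}[thm]{\bf Question}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}

\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}

\title[Powers of sums via linear algebra]{Associated primes of powers of sums via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B$ be Noetherian algebras over a field $k$ with $A\otimes_kB$ Noetherian, and let $I\subseteq A$, $J\subseteq B$ be proper ideals. We give a short, self-contained proof of the theorem of Nguyen and Tran on the associated primes of $(I+J)^n$. The proof writes a witness of an associated prime as a matrix and reads off one row and one column. It describes these primes exactly, with no hypothesis on $I$ or $J$. As an application, $I+J$ has the persistence property whenever $I$ and $J$ do, which answers a question of Swanson and Walker.
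\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}

By a theorem of Brodmann \cite{Br}, all sufficiently high powers of an ideal in a Noetherian ring have the same associated primes. Deciding which primes belong to a given power is more delicate, and it is useful to know how the answer behaves under basic constructions. This note concerns sums of ideals in disjoint sets of variables, whose powers have been studied in \cite{HJKN,HNTT,NT,SW}.

Throughout, $A$ and $B$ are commutative Noetherian algebras over a field $k$, and $R=A\otimes_kB$ is assumed to be Noetherian. We fix proper ideals $I\subseteq A$ and $J\subseteq B$, use the same letters for their extensions to $R$, and put $Q=I+J$.

\begin{quest}
How can $\Ass(R/Q^n)$ be recovered from the powers of $I$ and of $J$?
\end{quest}

For sets $\mathcal S$ and $\mathcal T$ of prime ideals of $A$ and $B$, respectively, write
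\[
\mathcal S*\mathcal T=\bigcup_{\pp\in\mathcal S,\ \qq\in\mathcal T}\Min_R\big(R/(\pp+\qq)\big).
\]
Swanson and Walker \cite{SW} determined the primes associated to some power of $Q$. For an individual power, Nguyen and Tran proved the following theorem. We state its general form, which includes the case of homogeneous ideals in polynomial rings.

\begin{thm}[{\cite[Theorems 1.1 and 4.1]{NT}}]
\label{thm_NT}
Let $n\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item There are inclusions
\begin{align*}
\Ass(R/Q^n)&\supseteq\bigcup_{i=1}^n\Ass(I^{i-1}/I^i)*\Ass(J^{n-i}/J^{n-i+1}),\\
\Ass(R/Q^n)&\subseteq\bigcup_{i=1}^n\Ass(A/I^i)*\Ass(J^{n-i}/J^{n-i+1}).
\end{align*}
\item If $\Ass(A/I^t)=\Ass(I^{t-1}/I^t)$ for all $t\ge1$, then both inclusions are equalities. If in addition $\Ass(B/J^t)=\Ass(J^{t-1}/J^t)$ for all $t\ge1$, then
\begin{equation}
\label{eq_symmetric}
\Ass(R/Q^n)=\bigcup_{i=1}^n\Ass(A/I^i)*\Ass(B/J^{n-i+1}).
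\end{equation}
\item If $A,B$ are polynomial rings and $I,J$ are nonzero monomial ideals, then \eqref{eq_symmetric} holds, and each $\pp+\qq$ occurring in it is prime.
\end{enumerate}
\end{thm}

The proof in \cite{NT} has three ingredients. The first is a decomposition of $Q^{n-1}/Q^n$ into tensor products \cite[Proposition 3.3]{HNTT}. The second is a chain of exact sequences filtering $R/Q^n$. The third is the formula for $\Ass(M\otimes_kN)$ in \cite[Theorem 2.5]{HNTT}, which in turn rests on Grothendieck's depth formula for flat maps and on a theorem about tensor products of fields.

Our proof uses none of the three. Given an associated prime $P=Q^n:f$, we localize and write $f$ as a matrix with respect to bases adapted to the powers of $I$ and $J$. The column and the row through a nonzero entry of lowest order are elements $a\in A$ and $b\in B$, and these are witnesses for $P\cap A$ and $P\cap B$. Incomparability for integral extensions then shows that $P$ is minimal over the sum of these two primes. The outcome is an exact description of $\Ass(R/Q^n)$ (Theorem \ref{thm_exact}), from which both inclusions of Theorem \ref{thm_NT} can be read off.

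Several ideas are taken from earlier work. Product bases were used to intersect ideals of $R$ in \cite[Lemma 3.1]{HNTT} and \cite[Lemma 2.2]{SW}. The easy direction of Theorem \ref{thm_exact} is the computation of Swanson and Walker in the proof of \cite[Lemma 3.2]{SW}, with more general exponents. The ideal $Q^n:\pp$, which is implicit in our argument, was computed by H\`a, Jayanthan, Kumar and Nguyen \cite[Section 3]{HJKN}. Passing to transcendence bases is the classical way to study tensor products of fields; see, e.g., \cite{Sh}. What we believe to be new is the row and column argument and the exact description it yields.

That description also applies to persistence. Swanson and Walker \cite[Question 1.6]{SW} asked when $I+J$ has the persistence property, given that $I$ and $J$ have it. Partial answers are \cite[Corollary 1.7]{SW} and \cite[Corollary 5.1]{NT}. We show that it always does (Corollary \ref{cor_persistence}).

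Section \ref{sect_prelim} sets up the bases, and Section \ref{sect_main} proves Theorem \ref{thm_NT}. The application to persistence is in Section \ref{sect_persistence}, on which the earlier sections do not depend.

\section{Preliminaries}
\label{sect_prelim}

Besides localization, the proof of Theorem \ref{thm_exact} needs two textbook facts. In a Noetherian ring, a prime minimal over an ideal is associated to it \cite[Theorem 3.1]{Eis}. In an integral extension of a domain $D$, a prime that meets $D$ in zero is minimal, by incomparability \cite[Corollary 4.18]{Eis}.

Fix $n\ge1$. Choose a $k$-basis of $I^n$ and enlarge it successively to bases of $I^{n-1},\dots,I^0=A$. Call the resulting basis $X$. For $x\in X$, let $|x|$ be the largest $t\le n$ with $x\in I^t$. Thus for $0\le t\le n$, the ideal $I^t$ is spanned by the $x\in X$ with $|x|\ge t$. Define a basis $Y$ of $B$ and numbers $|y|$ in the same way from $J$. The products $xy=x\otimes y$ form a $k$-basis of $R$.

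\begin{lem}
\label{lem_basis}
With this notation, the following hold.
\begin{enumerate}[\quad\rm(i)]
\item $Q^n$ is spanned by the $xy$ with $|x|+|y|\ge n$. In particular, if $\sum_{y\in Y}g_y\,y\in Q^n$ with $g_y\in A$, then $g_y\in I^{n-|y|}$ for all $y$.
\item Let $r,s\ge0$ and $r+s<n$. Then $I^{r+1}+J^{s+1}$ is spanned by the $xy$ with $|x|>r$ or $|y|>s$. In particular, it contains $Q^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le t,u\le n$, the ideal $I^tJ^u=I^t\otimes_kJ^u$ is spanned by the $xy$ with $|x|\ge t$ and $|y|\ge u$. Apply this to the summands of $Q^n=\sum_{t=0}^nI^tJ^{n-t}$ and of $I^{r+1}J^0+I^0J^{s+1}$.
\end{proof}

\section{Associated primes of powers of sums}
\label{sect_main}

\subsection{An exact description}

In the next statement, the colons in \eqref{eq_witness} are taken in $A$ and in $B$.

\begin{thm}
\label{thm_exact}
Let $n\ge1$. A prime $P$ of $R$ is associated to $R/Q^n$ if and only if it is minimal over $\pp+\qq$, where $\pp\subseteq A$ and $\qq\subseteq B$ are primes such that
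\begin{equation}
\label{eq_witness}
\pp=I^{r+1}:a=I^{n-s}:a,\qquad \qq=J^{s+1}:b=J^{n-r}:b
\end{equation}
for some integers $r,s\ge0$ with $r+s<n$ and some $a\in I^r$, $b\in J^s$.
\end{thm}

\begin{proof}
Assume \eqref{eq_witness}. Then
\[
(\pp+\qq)ab\subseteq I^{n-s}J^s+I^rJ^{n-r}\subseteq Q^n\subseteq I^{r+1}+J^{s+1}.
\]
Multiplication by $a$ embeds $A/\pp$ in $A/I^{r+1}$, and multiplication by $b$ embeds $B/\qq$ in $B/J^{s+1}$. Tensoring these embeddings over $k$ gives $(I^{r+1}+J^{s+1}):ab=\pp+\qq$. Hence $Q^n:ab=\pp+\qq$, so $R/(\pp+\qq)$ embeds in $R/Q^n$. Every prime minimal over $\pp+\qq$ is therefore associated to $R/Q^n$.

Conversely, let $P=Q^n:f$ be prime, and put $\pp=P\cap A$, $\qq=P\cap B$.

\smallskip
\emph{Step 1: We may assume that $(A,\pp)$ and $(B,\qq)$ are local.} The ring $A_\pp\otimes_kB_\qq$ is a localization of $R$ at a set disjoint from $P$. Passing to it preserves the equality $P=Q^n:f$ and does not affect whether $P$ is minimal over $\pp+\qq$. Moreover, a local solution $a\in I^rA_\pp$ of \eqref{eq_witness} gives a global one. Indeed, as $\pp$ is finitely generated, a unit multiple of $a$ is the image of some $a'\in I^r$ with $\pp a'\subseteq I^{n-s}$. Since $a\notin I^{r+1}A_\pp$, we get $\pp\subseteq I^{n-s}:a'\subseteq I^{r+1}:a'\subseteq\pp$. The same applies to $b$.

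\smallskip
\emph{Step 2: A row and a column of $f$ satisfy \eqref{eq_witness}.} Take bases $X,Y$ of the local rings $A,B$ as in Section \ref{sect_prelim}, and write $f=\sum c_{x,y}\,xy$ with $c_{x,y}\in k$. Choose a nonzero entry $c_{x_0,y_0}$ with $|x_0|+|y_0|$ as small as possible, and set $r=|x_0|$, $s=|y_0|$. Since $f\notin Q^n$, Lemma \ref{lem_basis}(i) gives $r+s<n$. The column and the row through this entry are
\[
a=\sum_{x\in X}c_{x,y_0}\,x\in A,\qquad b=\sum_{y\in Y}c_{x_0,y}\,y\in B.
\]
By minimality, every $x$ occurring in $a$ has $|x|\ge r$. As $x_0$ occurs, $a\in I^r\setminus I^{r+1}$. For $u\in\pp$, the element $uf$ lies in $Q^n$ and its coefficient of $y_0$ is $ua$, so $ua\in I^{n-s}$ by Lemma \ref{lem_basis}(i). Thus
\[
\pp\subseteq I^{n-s}:a\subseteq I^{r+1}:a\ne A.
\]
Since $\pp$ is maximal, both inclusions are equalities. By symmetry, $b\in J^s$ and $\qq=J^{n-r}:b=J^{s+1}:b$.

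\smallskip
\emph{Step 3: $P$ is minimal over $\pp+\qq$.} Lift a transcendence basis of $A/\pp$ over $k$ to $A$. Nonzero polynomials in the lifts lie outside $\pp$ and so are units. Hence $A$ contains a purely transcendental extension $E$ of $k$ over which $A/\pp$ is algebraic. Choose $F\subseteq B$ likewise. The subring $D=E\otimes_kF$ of $R$ is a localization of a polynomial ring, hence a domain.

The module $R/(I^{r+1}+J^{s+1})=A/I^{r+1}\otimes_kB/J^{s+1}$ is free over $D$, being the tensor product of an $E$-vector space and an $F$-vector space. By Lemma \ref{lem_basis}(ii), the image of $f$ in it is nonzero, as $c_{x_0,y_0}\ne0$, and is killed by $P$. Therefore $P\cap D=0$. Since $R/(\pp+\qq)=A/\pp\otimes_kB/\qq$ is integral over $D$, incomparability shows that $P$ is minimal over $\pp+\qq$.
\end{proof}

\subsection{The theorem of Nguyen and Tran}

\begin{proof}[Proof of Theorem \ref{thm_NT}]
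(1) For $r=i-1$ and $s=n-i$, the existence of $a,b$ as in \eqref{eq_witness} says precisely that $\pp\in\Ass(I^{i-1}/I^i)$ and $\qq\in\Ass(J^{n-i}/J^{n-i+1})$. This gives the first inclusion. For arbitrary $r,s$, put $i=n-s$. Then \eqref{eq_witness} implies $\pp\in\Ass(A/I^i)$ and $\qq\in\Ass(J^{n-i}/J^{n-i+1})$. This gives the second.

(2) Under the first hypothesis the two bounds coincide. Under both hypotheses they equal the right-hand side of \eqref{eq_symmetric}.

(3) We verify the hypotheses of (2), which for monomial ideals are known from \cite[Lemma 4.4]{MV}. Each $\pp\in\Ass(A/I^t)$ is generated by variables and equals $I^t:a$ for a monomial $a$ \cite[Corollaries 1.3.9 and 1.3.10]{HH}. As $I\ne0$, there is a variable $z\in\pp$. Then $za$ is divisible by a product of $t$ monomials of $I$. Cancelling $z$ alters at most one of these factors, so $a\in I^{t-1}$ and $\pp\in\Ass(I^{t-1}/I^t)$. The reverse inclusion is clear, and the same argument applies to $J$. Finally, $\pp+\qq$ is generated by variables, hence prime.
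\end{proof}

\begin{rem}
The word ``nonzero'' in (3) is implicit in \cite{NT} and cannot be dropped. For $I=0$ and $n=2$, formula \eqref{eq_symmetric} would force $\Ass(B/J)\subseteq\Ass(B/J^2)$. This fails for the well-known ideal $J=(u^4,u^3v,u^2v^2w,uv^3,v^4)$ of $k[u,v,w]$, which has the embedded prime $(u,v,w)$ while $J^2=(u,v)^8$.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm_exact} uses only that the powers of $I$ and $J$ form descending chains. So that theorem, and parts (1) and (2) of Theorem \ref{thm_NT}, hold for arbitrary chains of ideals $A=I_0\supseteq I_1\supseteq\cdots$ and $B=J_0\supseteq J_1\supseteq\cdots$, with $\sum_{t=0}^nI_tJ_{n-t}$ in place of $Q^n$.
\end{rem}

\section{Sums of ideals with the persistence property}
\label{sect_persistence}

The ideal $I$ has the \emph{persistence property} if $\Ass(A/I^t)\subseteq\Ass(A/I^{t+1})$ for all $t\ge1$. To apply Theorem \ref{thm_exact}, we first normalize witnesses.

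\begin{lem}
\label{lem_normalize}
If $\pp\in\Ass(A/I^t)$, then there are $0\le r<t$ and $a\in I^r$ with $\pp=I^{r+1}:a=I^t:a$.
\end{lem}

\begin{proof}
Write $\pp=I^t:a'$, and let $r$ be the largest integer with $I^r:a'\not\subseteq\pp$. Then $0\le r<t$ and $I^{r+1}:a'=\pp$. Choose $u\in(I^r:a')\setminus\pp$ and put $a=ua'\in I^r$. Both $I^{r+1}:a$ and $I^t:a$ equal $\pp:u=\pp$.
\end{proof}

\begin{cor}
\label{cor_persistence}
If $I$ and $J$ have the persistence property, then \eqref{eq_symmetric} holds for all $n\ge1$, and $I+J$ has the persistence property.
\end{cor}

\begin{proof}
The inclusion $\subseteq$ in \eqref{eq_symmetric} follows from Theorem \ref{thm_NT}(1). For the other, let $\pp\in\Ass(A/I^i)$ and $\qq\in\Ass(B/J^{n-i+1})$, and let $j\ge1$ be the least integer with $\qq\in\Ass(B/J^j)$.

Since $n-j+1\ge i$, persistence gives $\pp\in\Ass(A/I^{n-j+1})$. By Lemma \ref{lem_normalize}, there are $r\le n-j$ and $a\in I^r$ with
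\[
\pp=I^{r+1}:a=I^{n-j+1}:a.
\]
Since $n-r\ge j$, persistence gives $\qq\in\Ass(B/J^{n-r})$. By the same lemma, there are $s<n-r$ and $b\in J^s$ with
\[
\qq=J^{s+1}:b=J^{n-r}:b.
\]
The choice of $j$ forces $s+1\ge j$. Hence $r+1\le n-s\le n-j+1$, and so $I^{n-s}:a=\pp$. Thus \eqref{eq_witness} holds, and Theorem \ref{thm_exact} completes the proof of \eqref{eq_symmetric}.

Finally, by the persistence of $I$, the $i$-th term of \eqref{eq_symmetric} for $n$ is contained in the $(i+1)$-th term for $n+1$. Therefore $\Ass(R/Q^n)\subseteq\Ass(R/Q^{n+1})$.
\end{proof}

Nguyen and Tran \cite[Section 1]{NT} also ask whether, for homogeneous ideals in polynomial rings, the persistence of $I$ alone suffices. Corollary \ref{cor_persistence} does not settle that question.

\begin{thebibliography}{9}

\bibitem{Br}
M. Brodmann, \emph{Asymptotic stability of $\Ass(M/I^nM)$}, Proc. Amer. Math. Soc. \textbf{74} (1979), 16--18.

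\bibitem{Eis}
D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{HJKN}
H.T. H\`a, A.V. Jayanthan, A. Kumar and H.D. Nguyen, \emph{Binomial expansion for saturated and symbolic powers of sums of ideals}, arXiv:2112.09338.

\bibitem{HNTT}
H.T. H\`a, H.D. Nguyen, N.V. Trung and T.N. Trung, \emph{Symbolic powers of sums of ideals}, Math. Z. \textbf{294} (2020), 1499--1520; arXiv:1702.01766.

\bibitem{HH}
J. Herzog and T. Hibi, \emph{Monomial ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{MV}
S. Morey and R.H. Villarreal, \emph{Edge ideals: algebraic and combinatorial properties}, in: Progress in Commutative Algebra 1, de Gruyter, 2012, 85--126.

\bibitem{NT}
H.D. Nguyen and Q.H. Tran, \emph{Powers of sums and their associated primes}, Pacific J. Math. \textbf{316} (2022), 217--235. Numbering follows arXiv:2101.06583.

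\bibitem{Sh}
R.Y. Sharp, \emph{The dimension of the tensor product of two field extensions}, Bull. London Math. Soc. \textbf{9} (1977), 42--48.

\bibitem{SW}
I. Swanson and R.M. Walker, \emph{Tensor-multinomial sums of ideals: primary decompositions and persistence of associated primes}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5071--5082. Numbering follows arXiv:1806.03545.

\end{thebibliography}

\end{document}
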